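# Extreme Values and Traveling Fronts: A Front Position Uniform in the Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state energy of a directed polymer on a tree grows linearly, with a logarithmic correction. The error in this law depends on the disorder and can diverge at a depinning transition. We find the missing term, a sum over the dispersion spectrum at the decay rates $2,4,8,\dots$. With it, one constant bounds the error for all lengths and all distributions of nonnegative bond energies with mean at most one. For bimodal disorder we also obtain the limit law throughout the critical region.

---

The minimum of independent random variables can be located without taking any limit: it lies where the expected number of smaller variables is of order one. For correlated variables this rule fails. The standard example is the ground state energy $E_{\min}(n)$ of a directed polymer of length $n$ on a Cayley tree [1].

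Majumdar and Krapivsky [2,3] treated the distribution of $E_{\min}(n)$ as a traveling front. For branching number $b$ and bond energy $\epsilon$, the dispersion spectrum is

$$v(\theta)=-\frac1\theta\ln\big(b\,\mathbb E e^{-\theta\epsilon}\big).$$

If it attains its maximum $v^*$ at $\theta=\lambda^*$, velocity selection predicts a front of finite width at

$$\langle E_{\min}(n)\rangle\simeq v^*n+\frac{3}{2\lambda^*}\ln n. \tag{1}$$

On the binary tree with $\epsilon\in\{0,1\}$ and $\mathbb P(\epsilon=1)=p$, they found three regimes. Equation (1) applies for $p>1/2$, the energy grows as $\log_2\ln n$ at $p=1/2$, and it stays finite for $p<1/2$.

For a *fixed* distribution, each regime is understood rigorously. The velocity goes back to Hammersley, Kingman and Biggins [4]. Addario-Berry and Reed [5] proved (1) with a bounded error and also treated the pinned phase. Hu and Shi [6] obtained the logarithmic term in probability, and Aïdékon [7] proved convergence in law in the nonlattice case. The critical case was analyzed by Bramson [8], with later extensions in [9].

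The constants in these theorems depend on the disorder, so they do not locate the minimum when the disorder varies with $n$. At $p=1/2+1/n$, for instance, the right side of (1) is bounded, while we shall see that the left side diverges. Below we prove one formula that covers the three regimes and every crossover between them. To our knowledge, neither this formula nor the crossover law that follows it was known.

**Directed Polymer on a Cayley Tree:** We allow random branching. Each node independently has $B$ children, with $b=\mathbb EB>1$ and $\mathbb EB^2<\infty$. The binary Cayley tree is the case $B=2$. The bonds carry independent copies of an energy $\epsilon$ with

$$\epsilon\ge0,\qquad \mathbb E\epsilon\le1. \tag{2}$$

A shift and a change of units bring any distribution that is bounded below and has finite mean to this form.

Let $E_{\min}(n)$ be the least energy of a path from the root to level $n$, or $\infty$ if there is no such path. Angular brackets denote averages conditioned on the tree reaching level $n$. Put $v^*=\sup_{\theta>0}v(\theta)$. If the supremum is not attained, set $\lambda^*=\infty$ and $1/\lambda^*=0$. Define

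$$\mathcal E_n=v^*n+\frac{3}{2\lambda^*}\ln n+\Delta_n,\qquad
\Delta_n=\sum_{\substack{k\ge1\\ 2^k\le\min(\lambda^*/2,\ \ln n)}}\frac1{2^k}\ln\frac1{v^*-v(2^k)}. \tag{3}$$

**Theorem 1.** *There is a constant $C$, depending only on the law of $B$, such that for every distribution satisfying (2) and every $n\ge1$,*

$$\big\langle|E_{\min}(n)-\mathcal E_n|\big\rangle\le C,\qquad
\big\langle(E_{\min}(n)-\mathcal E_n)^2\big\rangle\le C(1+\mathbb E\epsilon^2).$$

For one fixed distribution with $\lambda^*<\infty$, the term $\Delta_n$ is eventually constant and we recover (1). The new content is that $\Delta_n$ accounts for all of the unbounded dependence on the disorder. Here are two examples on the binary tree.

**(i)** Let $\epsilon$ be exponential with mean one with probability $p$, and zero otherwise. This model depins at $p=1/2$, but $\Delta_n$ stays bounded. Thus (1) holds with a bounded error, uniformly in $0\le p\le1$.

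**(ii)** For the bimodal distribution, put $\delta=2p-1$ and $N=\min(n,1/|\delta|)$. Uniformly in $n\ge1$ and $0\le p\le3/4$,

$$\langle E_{\min}(n)\rangle=v^*n+\frac3{2\lambda^*}\ln n+\log_2\ln(N+2)+O(1). \tag{4}$$

This contains the three regimes of [2,3]. It also shows that the constant omitted in (1) diverges as $\log_2\ln(1/\delta)$.

In example (ii) we can find the whole distribution. Let

$$f(u)=2\sqrt u-u,\qquad \Phi(t)=\lim_{j\to\infty}f^{\circ j}\big(e^{-2^jt}\big),$$

where $f^{\circ j}$ is the $j$th iterate. This is the scaling function of the critical point $p=1/2$, where the limit law is known [8,3].

**Theorem 2.** *For bimodal disorder on the binary tree, put*

$$y=\max\Big(0,\ v^*n+\frac3{2\lambda^*}\ln n-\frac32\Big),\qquad \{y\}=y-\lfloor y\rfloor .$$

*If $n\to\infty$ and $p\to1/2$ in any manner, then*

$$\sup_{k\in\mathbb Z}\Big|\,\mathbb P\big(E_{\min}(n)\le k\big)-\Phi\big((1+\{y\})\,2^{\lfloor y\rfloor-k}\ln N\big)\Big|\to0. \tag{5}$$

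The moving front therefore keeps the critical shape for arbitrarily large $n$. Its position oscillates, since the displacement in (5) is $\lfloor y\rfloor+\log_2(1+\{y\})$ rather than $y$.

The idea of the proofs is that (1) locates only the leading edge of the front, where the cumulative probability may be as small as $e^{-C\lambda^*}$. Behind the edge, the quadratic nonlinearity couples the decay rate $2\theta$ to the rate $\theta$. Each halving of the rate contributes one term of $\Delta_n$.

**The Dispersion Spectrum:** From now on we write $\lambda=\lambda^*$. The letters $C,c$ denote positive constants that depend only on the law of $B$, unless stated otherwise. The sign $\asymp$ means equality up to such factors.

By Jensen's inequality $v(\theta)\le1-\theta^{-1}\ln b$, and $v(\theta)\to\operatorname{ess\,inf}\epsilon$ as $\theta\to\infty$. Hence $0\le v^*\le1$ and $\lambda\ge\ln b$. Put

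$$X=\epsilon-v^*,\qquad G(\theta)=b\,\mathbb Ee^{-\theta X}-1=e^{\theta[v^*-v(\theta)]}-1,\qquad \theta_0=\min(1,\lambda/2).$$

Then $X\ge-1$, $\mathbb EX_+\le1$ and $\theta_0\ge c$. The convex function $G$ is positive and nonincreasing on $[0,\lambda)$, with $G(0)=b-1$.

If $\lambda=\infty$, then $X\ge0$ and $b\,\mathbb P(X=0)\ge1$. If $\lambda<\infty$, then $G(\lambda)=G'(\lambda)=0$. In that case the rule $\mathbb E\varphi(Y)=b\,\mathbb E[e^{-\lambda X}\varphi(\lambda X)]$ defines a random variable $Y$ with

$$Y\ge-\lambda,\qquad \mathbb EY=0,\qquad \mathbb Ee^Y=b .$$

We write $s^2=\mathbb EY^2$.

**Lemma 1.** *For $\theta_0\le\theta\le\lambda/2$ we have $G(\theta)\ge e^{-C\theta}$. If $\lambda<\infty$, then $e^{-C\lambda}\le s\le C\lambda$ and $\mathbb E|Y|^3\le C\lambda s^2$.*

*Proof.* Fix $\eta,\kappa>0$ with $e^\eta(1+\eta)/b\le1-2\kappa$. If $G(\theta)\le\eta$, Markov's inequality gives $\mathbb P(\theta X\le\eta)\le1-2\kappa$. It also gives $\mathbb P(X>1/\kappa)\le\kappa$. Thus

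$$G(\theta)\le\eta\quad\Longrightarrow\quad\mathbb P(\eta<\theta X\le\theta/\kappa)\ge\kappa. \tag{6}$$

For $\theta\le\lambda/2$, monotonicity gives

$$G(\theta)\ge G(\theta)-2G(3\theta/2)+G(2\theta)=b\,\mathbb E\big[e^{-\theta X}(1-e^{-\theta X/2})^2\big]. \tag{7}$$

So either $G(\theta)>\eta$ or $G(\theta)\ge ce^{-\theta/\kappa}$, which proves the first claim.

At $\theta=\lambda$, (6) yields $s^2\ge b\kappa\eta^2e^{-\lambda/\kappa}$. For $D\ge1$, the bounds $Y\ge-\lambda$ and $\mathbb Ee^Y=b$ give $\mathbb E|Y|^3\le D\lambda s^2+Ce^{-D\lambda/2}$. The last term is at most $\lambda s^2$ when $D$ is a large constant. Finally, $s\le\mathbb E|Y|^3/s^2$. ∎

Let $K$ be the number of terms in $\Delta_n$, and put $r_k=2^{-k}\ln[b/G(2^k)]$. Since $v^*-v(\theta)\asymp G(\theta)/\theta$,

$$\Delta_n=\sum_{k=1}^Kr_k+O(1),\qquad 0<r_k\le C. \tag{8}$$

We can now verify the examples. In (i), $G\ge1/2$ when $p\le1/4$. For larger $p$ and $2\le\theta\le\lambda/2$, (7) gives $G(\theta)\ge c\,\mathbb P(1\le\theta X\le2)\ge c/\theta$. Hence $r_k\le Ck2^{-k}$, and $\Delta_n$ is bounded.

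In (ii) with $p\le1/2$, we have $G(\theta)=|\delta|+(1-|\delta|)e^{-\theta}$. Therefore $r_k=\min(1,2^{-k}\ln|\delta|^{-1})+O(2^{-k})$, and summation gives (4).

For $1/2<p\le3/4$, the equations $G(\lambda)=G'(\lambda)=0$ read

$$v^*=\frac{pe^{-\lambda}}{1-p+pe^{-\lambda}},\qquad -\ln(1-\delta)=\lambda v^*-\ln(1-v^*), \tag{9}$$

so $\lambda\asymp\ln(1/\delta)$. The second derivative of $\ln(1+G)$ is $\asymp e^{-\theta}$. Integrating twice from $\lambda$ shows that $G(\theta)\asymp e^{-\theta}$ for $2\le\theta\le\lambda/2$. Thus $r_k=1+O(2^{-k})$, and (4) follows again.

**The Leading Edge of the Front:** This part uses the standard moment method for branching random walks, including rotation of the steps and splitting a path at its minimum [5,10]. Our task is to control how the constants depend on the disorder.

Suppose $\lambda<\infty$. Along a path in the tree, let $S_k$ be the sum of $\lambda X$ over the first $k$ bonds. By the definition of $Y$,

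$$\mathbb E\sum_{\text{paths of length }k}\varphi(S_1,\dots,S_k)=\mathbb E\big[e^{S_k}\varphi(S_1,\dots,S_k)\big], \tag{10}$$

where on the right $S$ is a random walk with steps $Y$. Let $\mathcal N$ be the standard normal distribution function. The Berry–Esseen theorem [11] and Lemma 1 give

$$\sup_x\big|\mathbb P(S_k\le xs\sqrt k)-\mathcal N(x)\big|\le\frac{3\,\mathbb E|Y|^3}{s^3\sqrt k}\le\frac{C\lambda}{s\sqrt k}. \tag{11}$$

We use two elementary facts.

*Rotation.* If $n$ steps have sum at least $-r$, with $r\ge0$, then the cyclic shift starting after the lowest partial sum has all partial sums at least $-r$. For independent identically distributed steps with a prescribed range of such sums, imposing this barrier reduces the probability by at most a factor $n$.

*Pairs.* Consider the second moment of a sum over paths. Given the path to a node, the ordered pairs that separate at that node contribute $\mathbb E[B(B-1)]/b^2$ times the square of the mean contribution of the paths through it.

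**Lemma 2.** *Fix $0<\beta\le1/10$, on which the constants here may depend. Suppose that $H\ge1$ and an integer $\tau\ge1$ satisfy $\mathbb P(S_k\in I)\le H\sqrt{\tau/k}$ for all $k\ge1$ and all unit intervals $I$. For an integer $m\ge1$ put $n=m\tau$, $a=\frac32\ln m$ and $\hat S_k=S_k-ak/n$.*

*(a) Mark the nodes at level $n$ independently with probability $\pi$. For every real $t$, the probability that some marked node has $\hat S_n\le-t$ is at most $CH^6\pi^{1-3\beta}e^{-(1-2\beta)t}$.*

*(b) For $h\ge0$, the number $Z$ of paths with $\min_{k\le n}\hat S_k\ge-h$ and $\hat S_n\le h$ satisfies $\mathbb EZ^2\le CH^9\tau e^{Ch}$.*

*Proof.* Write $\underline S_k=\min_{0\le j\le k}\hat S_j$ and

$$g_k=\mathbb Ee^{-\beta(\hat S_k-2\underline S_k)},\qquad c_k=\mathbb Ee^{-\beta|\hat S_k|}.$$

Spitzer's identity [12], valid for every random walk, states that $\sum_{k\ge0}g_kz^k=\exp\sum_{k\ge1}c_kz^k/k$. Equivalently, $kg_k=\sum_{j=1}^kc_jg_{k-j}$.

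By hypothesis $c_k\le\min(1,A/\sqrt k)$ with $A=CH\sqrt\tau\ge1$. Hence $\sum_kg_k\le CA^2$. Splitting the recursion at $j=k/2$ gives

$$k^{3/2}g_k\le CA^3+\frac{4A}{\sqrt k}\max_{i<k}i^{3/2}g_i .$$

We use $g_k\le1$ for $k\le64A^2$, and induction for larger $k$. This gives $g_k\le CA^3k^{-3/2}$, and so $g_k\le CH^3(1+k/\tau)^{-3/2}$. Concavity of the logarithm gives $e^{ak/n}\le(1+k/\tau)^{3/2}$ for $k\le n$. With $d_k=[1+\min(k,n-k)/\tau]^{-3/2}$ we obtain

$$e^{ak/n}g_k\le CH^3,\qquad e^ag_kg_{n-k}\le CH^6d_k. \tag{12}$$

(a) The argument uses only (10) and (12). By observing only the levels divisible by $\tau$, we may therefore assume $\tau=1$.

Classify a path with $\hat S_n\le-t$ by a level $k$ at which $\hat S$ is lowest, and by the integers $i,j\ge0$ with

$$\hat S_k\in(-i-1,-i],\qquad \hat S_n-\hat S_k\in[j,j+1).$$

Necessarily $j<i+1-t$. We bound the probability that a marked path of class $(k,i,j)$ exists in two ways. Counting its possible nodes at level $k$ gives

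$$e^{ak/n-i}e^{\beta(i+1)}g_k\le CH^3e^{-(1-\beta)i}.$$

Counting whole paths gives

$$\pi e^{a-i+j+1}e^{\beta(i+j+2)}g_kg_{n-k}\le CH^6\pi d_ke^{-(1-\beta)i+(1+\beta)j}.$$

The geometric mean of these bounds, with weights $3\beta$ and $1-3\beta$, is at most

$$CH^6(\pi d_k)^{1-3\beta}e^{-(1-\beta)i+(1-2\beta)j}.$$

Sum over $j$, then $i$, then $k$. The last sum is bounded because $\frac32(1-3\beta)>1$.

(b) Given a node at level $k$ with $\hat S_k=t$, the mean number of counted paths through it is at most

$$e^{a(n-k)/n+h-t}e^{\beta(3h+t)}g_{n-k}.$$

In particular $\mathbb EZ\le CH^3e^{Ch}$. Moreover, $\mathbb E[e^{-(1-2\beta)\hat S_k};\underline S_k\ge-h]\le e^{Ch}g_k$. Counting pairs and using (10) and (12), we get

$$\mathbb EZ^2\le\mathbb EZ+Ce^{Ch}\sum_{k<n}\big(e^{a(n-k)/n}g_{n-k}\big)\big(e^ag_kg_{n-k}\big)\le CH^9\tau e^{Ch}. \qquad∎$$

We now pass to the moving frame and set

$$u_n(x)=\mathbb P\big(E_{\min}(n)\le v^*n+x\big),\qquad a_n=\frac3{2\lambda}\ln n .$$

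**Lemma 3.** *For all $n\ge1$ and all $x$,*

$$u_n(a_n+x)\le e^{\frac45\lambda(x+C)},\qquad u_n(a_n+C)\ge e^{-C\min(\lambda,\,\ln(n+1))}.$$

*For $\lambda=\infty$, the first bound is replaced by $u_n(x)=0$ for $x<0$.*

*Proof.* If $\lambda=\infty$, the first claim holds because $X\ge0$. The number $Z$ of paths with $X=0$ on every bond satisfies $\mathbb EZ^2\le C(n+1)(\mathbb EZ)^2$, by counting pairs and using $b\,\mathbb P(X=0)\ge1$. The inequality $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$ then gives the second claim.

Let $\lambda<\infty$. By (11) and Lemma 1, Lemma 2 applies with $\tau=1$, $H=e^{C\lambda}$ and $\beta=1/10$. Part (a) with $\pi=1$ is the first claim. For the second we distinguish two cases.

*Long polymers.* Take $h=D_1\lambda$, with $D_1$ a large constant. Provided $a+h\le s\sqrt n$, (11) gives

$$\mathbb P(0\le\hat S_n\le h)\ge\frac{h/5-C\lambda}{s\sqrt n}\ge\frac c{\sqrt n}.$$

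Since $s\ge e^{-C\lambda}$, the proviso holds for all $n\ge e^{D_2\lambda}$, with $D_2\ge1$ another large constant. Rotation and (10) show that the count in Lemma 2(b) has $\mathbb EZ\ge ce^an^{-3/2}=c$. Also $\mathbb EZ^2\le e^{C\lambda}$. Hence $u_n(a_n+D_1)\ge e^{-C\lambda}$.

*Short polymers.* For $n<e^{D_2\lambda}$ it suffices to show $u_n(C)\ge(n+1)^{-C}$. Markov's inequality for $S_n+n\lambda\ge0$ gives $\mathbb P(S_n\le\lambda)\ge1/(n+1)$. Next,

$$1=\mathbb E(1+S_n)\le\mathbb E\Big[1+\sum_{i\le n}(Y_i)_+;\ S_n\ge-1\Big].$$

Since $\mathbb EY_+^2\le2b$, the Cauchy–Schwarz inequality gives $\mathbb P(S_n\ge-1)\ge cn^{-2}$.

Let $S'$ be an independent copy of $S$. We have $\mathbb P(Y>t)\le be^{-t}$, so we can choose $t=C\ln(n+1)$ such that the following event has probability at least $c(n+1)^{-3}$: $S_n\ge-1$, $S_n'\le\lambda$, and all $2n$ steps lie in $[-\lambda,t]$.

Replace the steps of $S$ by those of $S'$, one at a time. On this event, each replacement changes the sum by at most $h=\lambda+t\le C\lambda$. So one of the $n+1$ sums lies in $[-1,h]$. Each sum is distributed as $S_n$, and therefore $\mathbb P(-1\le S_n\le h)\ge c(n+1)^{-4}$.

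Let $Z$ be the sum of $e^{-S_n}$ over the paths with $\min_kS_k\ge-1$ and $S_n\le h$. Rotation and (10) give $\mathbb EZ\ge c(n+1)^{-5}$. Counting pairs gives

$$\mathbb EZ^2\le C\sum_{k\le n}\mathbb E[e^{-S_k};S_k\ge-1]\le C(n+1).$$

Thus $u_n(h/\lambda)\ge c(n+1)^{-11}$. ∎

**From the Edge to the Bulk:** Put $F(w)=1-\mathbb E(1-w)^B$. The front obeys

$$u_{n+1}=\mathcal Fu_n,\qquad \mathcal Fu(x)=F\big(\mathbb Eu(x-X)\big),\qquad u_0=\mathbf 1_{x\ge0}.$$

On $[0,1]$ the function $F$ is increasing and strictly concave, with $F(w)\asymp w$ and $bw-F(w)\asymp w^2$. Hence

$$\mathcal Fu+c(\mathcal Fu)^2\le b\,\mathbb Eu(\cdot-X)\le\mathcal Fu+C(\mathcal Fu)^2. \tag{13}$$

For a nondecreasing function $u$ with values in $[0,1]$, define

$$L_\theta(u)=\theta\int u(x)e^{-\theta x}dx,\qquad \mu_\theta(u)=-\theta^{-1}\ln L_\theta(u).$$

The number $\mu_\theta$ is the position of the front as seen at the decay rate $\theta$. We have

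$$u(x)\le L_\theta(u)e^{\theta x},\qquad L_\theta\big(b\,\mathbb Eu(\cdot-X)\big)=[1+G(\theta)]L_\theta(u). \tag{14}$$

Berestycki, Brunet and Derrida [13] used the Laplace transform of the Fisher–KPP equation, near the selected decay rate, to compute front positions. We instead iterate from $2\theta$ to $\theta$. We also work with the envelopes

$$V_n=\min_{0\le j\le n}u_j,\qquad U_n=\sup_{j\ge n}u_j,$$

which removes the need for any regularity of $u_n$ in $n$.

**Lemma 4.** *Let $k\ge1$, $2^k\le\lambda/2$ and $T_k=\lceil b/G(2^k)\rceil$. For every $n\ge1$,*

$$\mu_{2^{k-1}}(V_n)\le\mu_{2^k}(V_n)+r_k+C2^{-k}, \tag{15}$$

$$\mu_{2^{k-1}}(U_{n+T_k})\ge\mu_{2^k}(U_n)+r_k-Ck2^{-k}. \tag{16}$$

*Proof.* The function $V=V_n$ vanishes for $x<0$. For $x\ge0$ it satisfies $V\ge\mathcal FV$, because $u_0=1$ there and $u_j=\mathcal Fu_{j-1}\ge\mathcal FV$ for $1\le j\le n$. By (13), the function $W(x)=b\,\mathbb EV(x-X)-V(x)$ is at most $CV^2$ for $x\ge0$. It is nonnegative for $x<0$.

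For $\theta<\lambda<\infty$, integrate $W$ against $e^{-\theta x}-e^{-\lambda x}$. This weight has the sign of $x$, and its second term contributes nothing because $G(\lambda)=0$. We obtain

$$G(\theta)L_\theta(V)\le CL_\theta(V^2). \tag{17}$$

If $\lambda=\infty$, then $W=0$ for $x<0$, and the weight $e^{-\theta x}$ gives the same inequality. By (14), $L_{2\theta}(V^2)\le2L_\theta(V)^2$. Together with (17) at the rate $2^k$, this proves (15).

For (16), write $2\theta=2^k$, $T=T_k$ and $A=L_{2\theta}(U_n)$. Lemma 3 shows that $A<\infty$. The functions $U_j$ are nonincreasing in $j$, and (13) gives $U_{j+1}+cU_{j+1}^2\le b\,\mathbb EU_j(\cdot-X)$. So for $j\ge n$,

$$cL_{2\theta}(U_{j+1}^2)\le L_{2\theta}(U_j)-L_{2\theta}(U_{j+1})+G(2\theta)A .$$

Sum over $n\le j<n+T$. Since $TG(2\theta)\le2b$, the result is $L_{2\theta}(U_{n+T}^2)\le CA/T$.

Put $t=\sqrt A\,e^{\theta x}$. Applying (14) to $U_n$ and to $U_{n+T}^2$ gives $U_{n+T}(x)\le\min(t^2,\,Ct/\sqrt T,\,1)$. Splitting the next integral at $t=T^{\pm1/2}$, we find

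$$L_\theta(U_{n+T})\le\sqrt A\int_0^\infty\min\Big(t^2,\frac{Ct}{\sqrt T},1\Big)\frac{dt}{t^2}\le C(1+\ln T)\sqrt{A/T}.$$

Lemma 1 gives $\ln T\le C2^k$. Taking logarithms proves (16). ∎

*Proof of Theorem 1.* Put $\theta_k=2^k\theta_0$. If $K\ge1$, then $\theta_0=1$.

*The lower tail.* Let $K'\le K$ be the largest nonnegative integer with $T_1+\dots+T_{K'}\le n/2$. Since $T_k\le e^{C2^k}$, the inequality $K'<K$ implies $2^K\le\ln n\le C2^{K'}$. Hence $K-K'\le C$.

Let $n_0=n-T_1-\dots-T_{K'}\ge n/2$. For $j\ge n_0$ we have $a_j\ge a_n-C$. Since $\theta_{K'}\le\lambda/2$, the first bound of Lemma 3, together with $U_{n_0}\le1$, gives $\mu_{\theta_{K'}}(U_{n_0})\ge a_n-C$.

Apply (16) for $k=K',\dots,1$. The errors are summable, so (8) yields $\mu_{\theta_0}(U_n)\ge a_n+\Delta_n-C$. The tree reaches level $n$ with probability at least its survival probability $q>0$. Therefore

$$\big\langle e^{-\theta_0[E_{\min}(n)-\mathcal E_n]}\big\rangle\le C .$$

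This bounds both moments of the negative part of $E_{\min}(n)-\mathcal E_n$.

*The upper tail.* Write $V=V_n$. Since $\min(\lambda,\ln(n+1))\le C\theta_K$, Lemma 3 gives $V(a_n+C)\ge e^{-C\theta_K}$. By (14), $\mu_{\theta_K}(V)\le a_n+C$. Iterating (15) gives

$$\mu_{\theta_0}(V)\le a_n+\Delta_n+C .$$

Let $x_0=\inf\{x:V(x)\ge c_0\}\ge0$. Then $L_{\theta_0}(V^2)\le c_0L_{\theta_0}(V)+e^{-\theta_0x_0}$. Use this in (17), recalling that $G(\theta_0)\ge c$. For a small enough constant $c_0$, we get $x_0\le\mu_{\theta_0}(V)+C$.

The survival probability satisfies $F(q)=q$ and $F'(q)<1$. Fix $w\in(0,q)$ with $\gamma=F'(w)<1$. For $x\ge0$ and $D>1$, Markov's inequality gives

$$\mathbb EV(x+D-X)\ge(1-D^{-1})V(x),\qquad V(x+D)\ge F\big((1-D^{-1})V(x)\big).$$

For large $D$, the concave map $t\mapsto F((1-D^{-1})t)$ has a positive fixed point that attracts $(0,1]$. This fixed point tends to $q$ as $D\to\infty$. Fix a large $D$ and iterate a bounded number of times, starting from $V(x_0+1)\ge c_0$. We obtain a point $x_1$ with

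$$0\le x_1\le a_n+\Delta_n+C,\qquad \mathbb EV(x-X)\ge w\quad\text{for }x\ge x_1 .$$

Put $e_j(x)=u_j(\infty)-u_j(x)$. For $j<n$ and $x\ge x_1$, concavity of $F$ gives $e_{j+1}(x)\le\gamma\,\mathbb Ee_j(x-X)$. The integrals $I_j=\int_{x_1}^\infty e_j\,dx$ and $J_j=\int_{x_1}^\infty(x-x_1)e_j\,dx$ vanish at $j=0$ and obey

$$I_{j+1}\le\gamma(I_j+1),\qquad J_{j+1}\le\gamma\big(J_j+I_j+\tfrac12\mathbb E\epsilon^2\big).$$

So $I_n\le C$ and $J_n\le C(1+\mathbb E\epsilon^2)$. After division by $u_n(\infty)\ge q$, these bound the two moments of the positive part. ∎

**The Depinning Region:** We now prove Theorem 2. Here $F(w)=2w-w^2$. The probabilities $Q_n(k)=\mathbb P(E_{\min}(n)\le k)$ are nonincreasing in $n$ and satisfy

$$Q_{n+1}(k)=F\big((1-p)Q_n(k)+pQ_n(k-1)\big). \tag{18}$$

By passing to subsequences, we may assume that $y-k_0\to\xi\in[0,1)$, where $k_0$ is $\lfloor y\rfloor$ or $\lfloor y\rfloor+1$. In both cases $(1+\{y\})2^{\lfloor y\rfloor}\sim(1+\xi)2^{k_0}$. We first show that along any such sequence

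$$Q_n(k_0)=N^{-1-\xi+o(1)}. \tag{19}$$

For $\delta>0$ put $\tau=\lceil1/\delta\rceil$. Equation (9) gives $\lambda\sim\ln(1/\delta)$ and $\lambda v^*\tau\to1$. Thus $y=o(1)$ if $\delta\le0$ or $n\le1/\delta$. Otherwise

$$N=e^{\lambda(1+o(1))},\qquad y=v^*n+\frac3{2\lambda}\ln\frac n\tau+o(1). \tag{20}$$

Dropping the last term in (18) gives, for $k\ge0$,

$$\frac1{Q_{n+1}(k)}\le\frac1{(1-\delta)Q_n(k)}+C. \tag{21}$$

For $k=0$ nothing is dropped, and the reverse inequality holds with $c$ in place of $C$.

*The case $k_0=0$.* We have $1/Q_n(0)\asymp\sum_{j=0}^n(1-\delta)^{-j}$. If $\delta\le0$ or $n\le1/\delta$, this is $\asymp N$, and $\xi=0$. Otherwise $v^*n$ is bounded, so $n/\tau=O(\lambda)$ and $v^*n\to\xi$. The sum is then $\asymp N(1-\delta)^{-n}=N^{1+\xi+o(1)}$. This proves (19).

*The case $k_0\ge1$, upper bound.* Now (20) holds and $n/\tau\to\infty$. The step $Y$ equals $\lambda(1-v^*)$ with probability $v^*$, and $-\lambda v^*$ otherwise. By (11), Lemma 2 applies with the present $\tau$ and $H=C\sqrt\lambda$.

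Let $n'=(\lfloor n/\tau\rfloor-1)\tau$. Mark a node at level $n'$ if a path of $\tau$ zero bonds starts from it. The marking probability is $Q_\tau(0)\le C/N$. A path of length $n$ and energy at most $k_0$ crosses level $n'$ either with energy at most $k_0-1$, or with energy $k_0$ at a marked node.

By (20), energy $k$ at level $n'$ corresponds to $\hat S_{n'}=-\lambda(y-k+o(1))$. Applying Lemma 2(a) to the two alternatives gives $Q_n(k_0)\le N^{-(1-3\beta)(1+\xi)+o(1)}$. Since $\beta$ is arbitrarily small, this is the upper bound in (19).

*The case $k_0\ge1$, lower bound.* Let $m$ be the largest integer with $\lambda v^*m\tau+\frac32\ln m\le\lambda k_0$, and now put $n'=m\tau$. Then $m\asymp\lambda k_0$, and energy $k_0$ at level $n'$ corresponds to a value $\hat S_{n'}\in[0,3]$.

We have $k_0-v^*n'=O(\lambda^{-1}\ln m)=o(\sqrt{k_0})$. By Stirling's formula, a binomial variable with parameters $(n',v^*)$ therefore equals $k_0$ with probability at least $c/\sqrt{k_0}\ge c/\sqrt m$.

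Apply rotation to the $m$ blocks of $\tau$ steps. Within a block, $\hat S$ falls by at most $3$. So the count in Lemma 2(b) with $h=3$ has $\mathbb EZ\ge ce^am^{-3/2}=c$, while $\mathbb EZ^2\le N^{1+o(1)}$. Once $\lambda>3$, the counted paths have energy at most $k_0$. Hence $Q_{n'}(k_0)\ge N^{-1-o(1)}$.

If $n\le n'$, monotonicity gives the required bound. If $n>n'$, then $v^*(n-n')\le\xi+o(1)$ by (20), and (21) gives

$$\frac1{Q_n(k_0)}\le(1-\delta)^{-(n-n')}\Big(\frac1{Q_{n'}(k_0)}+\frac C\delta\Big)\le N^{1+\xi+o(1)}.$$

This completes the proof of (19).

*Passing to larger energies.* For $0<u\le1$, let $f_p(u)$ be the unique solution in $[0,1]$ of $Q=F((1-p)Q+pu)$. The argument $w$ of $F$ solves $(1-p)w^2+\delta w=pu$. Hence $f_p(u)=f(u)+O(|\delta|)$, uniformly in $u$. For $k\ge1$ and $1\le T\le n$,

$$f_p\big(Q_n(k-1)\big)\le Q_n(k)\le f_p\big(Q_{n-T}(k-1)\big)+Q_T(0). \tag{22}$$

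The left inequality follows from (18), $Q_{n+1}\le Q_n$ and concavity. For the right one, suppose that the zero-energy cluster of the root does not reach level $T$. A path of energy at most $k$ must then leave this cluster through a unit bond, into a subtree with $E_{\min}(n-T)\le k-1$. The probability that such a subtree exists solves the equation defining $f_p(Q_{n-T}(k-1))$.

Take $T=\lceil N/\ln^2N\rceil$, so that $Q_T(0)+|\delta|\le N^{-1+o(1)}$. Let $j$ be such that $t=(1+\xi)2^{-j}\ln N$ stays in a compact subset of $(0,\infty)$. Then $jT=o(N)$, so (19) also holds at length $n-jT$.

Iterate (22) $j$ times. Since $f(u)\ge\sqrt u$, all the values of $f$ that occur are at least $N^{-(1+\xi)/2-o(1)}$. Because $\xi<1$, the additive errors are uniformly $o(1)$ relative to these values.

In the variable $\ell=-\ln u$, the map $f$ becomes

$$\psi(\ell)=\ell/2-\ln(2-e^{-\ell/2}),\qquad 0\le\psi'\le\tfrac12 .$$

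The errors therefore sum geometrically, and the initial error $o(\ln N)$ from (19) is multiplied by at most $2^{-j}$. We obtain

$$-\ln Q_n(k_0+j)=\psi^{\circ j}(2^jt)+o(1).$$

Since $\sqrt u\le f(u)\le2\sqrt u$, the sequence defining $\Phi$ is nondecreasing, and $e^{-t}\le\Phi(t)\le4e^{-t}$. The functions $t\mapsto\psi^{\circ j}(2^jt)$ are 1-Lipschitz, so they converge locally uniformly to the continuous function $-\ln\Phi$.

This proves (5) when the argument of $\Phi$ stays in a compact subset of $(0,\infty)$. Both terms in (5) are monotone in $k$, and $\Phi(0)=1$, $\Phi(\infty)=0$. The convergence is therefore uniform in $k$. ∎

In summary, the dispersion spectrum determines the ground state energy to within a fixed multiple of the mean bond energy. Its maximum gives the two familiar terms, and its values at the rates $2,4,8,\dots$ give the rest. Our proofs assume zero temperature and independent bond energies that are bounded below. Two natural extensions are a formula uniform in the temperature as well, and one that allows dependence between sibling bonds, as in the search trees discussed in [2].
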